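# Wave equations with simple characteristics on curved space-times. Einstein's equations and non-existence of higher helicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the existence of a $\mathcal D$-module simple along the light cone of a conformal four-manifold, with prescribed helicity $h$ and electromagnetic potential. As an application, suppose that the Weyl tensor is invertible and the electromagnetic field is zero. Then helicity $3/2$ exists exactly when the metric is conformally Ricci-flat, and no helicity $|h|>2$ exists. A Lorentzian vacuum space-time carries an uncharged system of helicity $|h|\ge2$ if and only if it is a plane wave.

## Introduction

Let $X$ be a complex four-manifold with a holomorphic metric $g$, for example the complexification of an analytic space-time, and let $V$ be the cone of non-zero null covectors. For $g$ flat, the massless field equations of helicity $h\in\frac12\mathbb Z$ define $\mathcal D_X$-modules simple along $V$. D'Agnolo and Schapira [DS] took this property as the definition of a wave equation. They showed that on compactified Minkowski space there are none with non-trivial twist.

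For curved $g$ there is an older, local question: which helicities exist at all? The usual equations become inconsistent for $|h|>1$ ([FP], [Bu], [AD]). One may try to repair them by adding curvature terms, potentials or auxiliary fields, and much work examines particular classes of such modifications (see [CRS], [R], and [Me] for certain plane waves). In the language of [DS] the question does not depend on a presentation of the system. We assume no Lagrangian, no covariance, and no bound on the order or number of the equations.

A wave equation has a helicity $h$ and a potential $\alpha$, which is a one-form defined up to exact forms. We call it *neutral* if $d\alpha=0$. This means that polarizations are parallel along light rays. For $|h|\le\frac12$ every $\alpha$ occurs. Our main result, Theorem 6.1, settles the existence problem for $|h|\ge1$ in terms of finite-dimensional geometry. A wave equation exists if and only if a bundle of rank $\binom{2|h|+1}{3}$ carries a suitably normalized Yang–Mills connection which is an extension of an anti-self-dual connection by a self-dual one.

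Let $W=W^++W^-$ be the Weyl tensor, acting on two-forms. We deduce the following local statements.

**Theorem A.** *Assume that $W$ is invertible. A neutral wave equation of helicity $h$*

- *always exists if $|h|\le1$;*
- *exists for $|h|=\frac32$ if and only if $g$ is conformally Ricci-flat;*
- *exists for $|h|=2$ if and only if $g$ is conformally Kähler–Einstein, provided $W^+$ and $W^-$ are not both of Petrov type II;*
- *never exists if $|h|>2$.*

**Theorem B.** *Assume that $g$ is Ricci-flat and $W$ is invertible, as for the Schwarzschild and Kerr metrics. A wave equation of helicity $h$ and potential $\alpha$ exists exactly in the following cases: $|h|\le\frac12$; $|h|=1$ and $d\alpha$ is self-dual or anti-self-dual; $|h|=\frac32$ and $d\alpha=0$.*

**Theorem C.** *Let $g$ be an analytic Ricci-flat Lorentzian metric, and let $|h|\ge2$. A neutral wave equation of helicity $h$ exists if and only if $g$ is a plane wave (possibly flat).*

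These results concern systems of multiplicity one. The linearized Einstein equations have multiplicity two, since they contain both helicities $\pm2$.

It is classical that the Rarita–Schwinger system is consistent precisely on Ricci-flat backgrounds (see [F]). Penrose proposed to base a twistor description of the vacuum equations on this fact [P1], and later on quantization [P2]. Theorem A shows that, for invertible $W$, the vacuum equations up to a conformal factor are equivalent to the quantizability of a single line bundle on the space of light rays. The closest earlier results are those of Baston–Mason [BM] and LeBrun [L]. They characterize generic conformally Einstein metrics, with any cosmological constant, by commutative thickenings of that space. For the general theory of quantization and its obstructions, see [K], [DP] and [BH].

The proof has three steps.

(i) A wave equation is a torsor under the invertible microlocal symmetries of the scalar wave equation. Its existence is governed by tensors $o_3,o_4,\dots$, and $o_k$ is a polynomial in $h$ of degree at most $k+1$.

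(ii) Cohomology along the quadrics of null directions turns such a torsor into a connection of finite rank. This gives the existence criterion, and it computes $o_6$ for $h=\frac32$ and $h=2$.

(iii) Interpolation in $h$ then reduces every higher helicity to one quadratic equation on $\nabla W$.

## 1. Review on four-dimensional geometry

Here we fix notation. The facts recalled can be found in [PR] and [Be].

All statements are local. We take for $X$ a ball, which we shrink when needed. The sign $\doteq$ denotes equality up to a non-zero constant factor.

Write $TX\simeq T^*X=S\otimes S'$, where $S,S'$ are the spinor bundles, identified with their duals by symplectic forms $\varepsilon$. Set $S^k=\operatorname{Sym}^kS$. We have
$$\Lambda^2=\mathfrak{so}(TX)=\Lambda^+\oplus\Lambda^-,\qquad \Lambda^+=S^2,\quad\Lambda^-=S'^2,$$
with $(v\wedge w)z=\langle w,z\rangle v-\langle v,z\rangle w$. Equivariance refers to $SL(S)\times SL(S')$. We denote by $\nabla$ the Levi-Civita connection, by $\Box$ its Laplacian and by $s$ the scalar curvature, and we set $\nabla^\alpha=\nabla+\alpha$.

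The tensor $W^+$ is a trace-free symmetric endomorphism of $\Lambda^+$, or equivalently a binary quartic in $S^4$. If it is non-zero, then in a suitable basis $x,y$ of $S$ it has one of the Petrov forms
$$\mathrm I:\ a(x^4+y^4)+bx^2y^2,\qquad \mathrm{II}:\ ax^4+bx^2y^2,\qquad \mathrm D:\ bx^2y^2,\qquad \mathrm{III}:\ x^3y,\qquad \mathrm N:\ x^4 .$$
Types I and II have a minimal polynomial of degree three. Types I and D are diagonalizable, and types III and N are the nilpotent ones. The type of a tensor field means its type at generic points.

If $g$ is Einstein, the curvature operator is $R=W+s/12$ and the curvature of $S$ is self-dual. Moreover ([Be, 16.73]),
$$\nabla W^+\in S^5\otimes S',\qquad \Box W^+\doteq Z:=\big((W^+)^2\big)_0-\tfrac{s}{12}W^+, \tag{1.1}$$
where the index $0$ denotes the trace-free part.

We call $g$ Kähler if it has a parallel orthogonal endomorphism of square $-1$. An Einstein metric with invertible $W$ is Kähler if and only if $\nabla W^+=0$ or $\nabla W^-=0$. Indeed, $\nabla W^+=0$ gives $Z=0$, so $W^+$ is of type D and its simple eigenline is parallel. The converse is the usual formula for the Weyl tensor of a Kähler surface.

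A *plane wave* is a metric $2\,du\,dv+\sum H_{ij}(u)y_iy_j\,du^2+dy_1^2+dy_2^2$.

## 2. Systems simple along the light cone

We now define wave equations and describe them as torsors.

Let $q$ be the principal symbol of $\Box$ and $H_q$ its Hamiltonian field. Set $Y=V/\mathbb C^\times\subset P^*X$. The fibres of $Y\to X$ are quadrics $Q=\mathbb P^1\times\mathbb P^1$. Let $\mathcal O(a,b)$ be the line bundle on $Y$ whose direct image is $S^a\otimes S'^b$ for $a,b\ge0$. Then $\mathcal O(k):=\mathcal O(k,k)$ is the sheaf of functions on $V$ homogeneous of degree $k$.

Let $\widehat{\mathcal E}$ be the ring of formal microdifferential operators on $P^*X$. A lattice in a coherent $\widehat{\mathcal E}$-module $\mathcal M$ is a coherent $\widehat{\mathcal E}(0)$-submodule $\mathcal M_0$ which generates it. The filtration $\mathcal M_k=\widehat{\mathcal E}(k)\mathcal M_0$ is separated and complete.

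**Definition 2.1.** A *formal wave equation* is a coherent $\widehat{\mathcal E}$-module with a lattice such that $L=\mathcal M_0/\mathcal M_{-1}$ is a line bundle on $Y$. A *wave equation* is a coherent $\mathcal D_X$-module whose formal microlocalization is given such a lattice.

A module globally simple along $V$ in the sense of [DS] gives a formal wave equation.

We have $L\simeq\mathcal O(a,b)$, and the *helicity* is $h=(a-b)/2$. Shifting the lattice, we assume $L=\mathcal O(m,0)$ with $m=2h$. Exchanging $S$ and $S'$ changes the sign of $h$.

Since $q$ annihilates $L$, the operator $\Box$ induces a map
$$\tau\colon L\to\mathcal M_1/\mathcal M_0=L(1),\qquad \tau(fu)=f\tau(u)+H_q(f)u .$$
Parallel transport of spinors along null geodesics gives another such map $\tau_0$. The difference is a section of $\mathcal O(1)$, so $\tau=\tau_0+2\langle\alpha,\xi\rangle$ for a one-form $\alpha$ on $X$. This is the *potential*.

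Changing the isomorphism $L\simeq\mathcal O(m,0)$ adds an exact form to $\alpha$. So does a conformal change of $g$, since it rescales the parallel spinors tangent to a null geodesic by a power of the conformal factor. We always consider $\alpha$ modulo exact forms, and set $F=d\alpha=F^++F^-$.

**Lemma 2.2.** *Let $m\ge1$. Suppose that the tautological map $S^m\to L$ has local $\mathcal O_X$-linear lifts $u\colon S^m\to\mathcal M_0$ such that*
$$(\nabla^\alpha)^{AA'}u_{AB\dots C}\in\mathcal M_{-1}. \tag{2.1}$$
*Then the potential is $\alpha$.*

*Proof.* Apply $\nabla^\alpha_{DA'}$ to (2.1). This shows that the connection Laplacian of $u$ takes values in $\mathcal M_0$. By the Leibniz rule, $\tau(u(\sigma))=2u(\nabla^\alpha_\xi\sigma)$ for every section $\sigma$ of $S^m$. ∎

Let $\mathcal B(k)$ be defined by the exact sequence
$$0\to\mathcal B(k)\to\mathcal O(k)\xrightarrow{H_q}\mathcal O(k+1)\to0. \tag{2.2}$$
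On a small polydisc of $Y$ adapted to the bicharacteristic foliation, $H_q$ is surjective on sections for all $k$. Hence all the $\mathcal B(k)$ are acyclic there.

Set $\mathcal N=\widehat{\mathcal E}/\widehat{\mathcal E}\Box$, and let $\mathcal A(k)$ be the sheaf of its endomorphisms of order at most $k$. Set
$$\Gamma=\mathcal A(0)^\times,\qquad \Gamma_k=(\mathcal A(0)/\mathcal A(-k))^\times .$$

In any formal wave equation, a symbol killed by $\tau$ lifts locally to a section killed by $\Box$: one solves the successive transport equations on one of the polydiscs above. Hence $\mathcal A(k)/\mathcal A(k-1)=\mathcal B(k)$, and every formal wave equation is locally isomorphic to $\mathcal N$ with its lattice. Thus **formal wave equations are the same as $\Gamma$-torsors on $Y$**. The induced $\Gamma_1$-torsor is the pair $\mathcal L=(L,\tau)$. Commutators in $\mathcal A$ lower the order by one and induce the Poisson bracket on $\mathcal B$.

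## 3. Obstruction classes

Fix a $\Gamma_1$-torsor $\mathcal L$ of helicity $m/2$ and potential $\alpha$. A *lift of order $k$* is a $\Gamma_k$-torsor inducing $\mathcal L$, taken up to isomorphism.

The group $\Gamma_{k+1}$ is a central extension of $\Gamma_k$ by $\mathcal B(-k)$. So the obstruction to extending a lift of order $k$ lies in $H^2(Y;\mathcal B(-k))$, and $H^1(Y;\mathcal B(-k))$ acts transitively on the extensions. Since $H^1(Y;\mathcal O(j))=0$ for all $j$, (2.2) gives
$$H^1(\mathcal B(-1))=\mathcal O(X),\qquad H^1(\mathcal B(-k))=0\quad(k\ge2),$$
$$H^2(\mathcal B(-1))=0,\qquad H^2(\mathcal B(-k))\subset H^2(\mathcal O(-k))=H^0(X;S^{k-2}\otimes S'^{k-2}).$$
Thus lifts of order $2$ exist, and a lift of order $k\ge2$ has at most one extension to order $k+1$.

**Lemma 3.1.** *If $m=0$, every lift of order $2$ comes from a wave equation. If $m\ne0$, exactly one lift of order $2$ extends to order $3$.*

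*Proof.* The class of $c\in\mathcal O(X)$ in $H^1(\mathcal B(-1))$ is represented by $b_{ij}=p_i-p_j$, where $H_qp_i=c$. Adding $c$ to the scalar Laplacian of $\nabla^\alpha$ changes its lift of order $2$ by this class, up to sign. This proves the first assertion.

In general, let $e^{f_{ij}}$ be a cocycle for $\mathcal L$. Changing a lift of order $2$ by $b$ changes its obstruction by two terms. One is the obstruction of $1+b$ itself, which vanishes by the first assertion. The other comes from commutators, and is $\pm\{f_{ij},b_{jk}\}$.

Extend $f_{ij}$ to a function $\tilde f_{ij}$ on an open subset of $P^*X$. Then
$$\tilde f_{ij}+\tilde f_{jk}-\tilde f_{ik}=\text{const}+q\,\omega_{ijk},$$
where $\omega$ restricts to a cocycle in $\mathcal O(-2)$. The coboundary of $\{\tilde f_{ij},p_j\}$ is $\{f_{ij},b_{jk}\}+c\,\omega_{ijk}$. Hence the obstruction changes by $\pm c[\omega]$ in $H^2(\mathcal O(-2))=\mathcal O(X)$.

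On a fibre $Q\subset\mathbb P^3$, the class $[\omega]$ is the obstruction to lifting $c_1(L)\in H^1(\Omega^1_Q)$ to $H^1(\Omega^1_{\mathbb P^3}|_Q)$. By the Euler sequence, the latter space is spanned by the hyperplane class. So $[\omega]$ vanishes nowhere if $m\neq0$, and exactly one $c$ cancels the obstruction. ∎

If $\mathcal L$ has a lift of order $k\ge3$, we therefore get a canonical tensor
$$o_k(\mathcal L)\in H^0(X;S^{k-2}\otimes S'^{k-2}),$$
the obstruction to a lift of order $k+1$. It is compatible with restriction to smaller balls.

**Lemma 3.2.** *The torsor $\mathcal L$ comes from a formal wave equation if and only if all the $o_k(\mathcal L)$ vanish. In that case so does $\mathcal L^{-1}$. If $|m|\le1$, it always comes from a wave equation.*

*Proof.* A compatible system of lifts has compatible sections on the polydiscs of Section 2, and so defines a $\Gamma$-torsor.

A section of $\mathcal A(0)$ is represented by an operator $P$ with $\Box P=P'\Box$ for some $P'$. As $\Box$ is self-adjoint, $P\mapsto{}^tP'$ is an anti-automorphism of $\mathcal A(0)$ inducing the identity on $\mathcal B(0)$. Composing it with inversion gives the second assertion.

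For $|m|\le1$, use the scalar and Weyl equations coupled to $\alpha$. ∎

For $(m,l)\in\mathbb Z^2$, write $o_k(m,l)$ for the obstruction attached to helicity $m/2$ and potential $l\alpha$. Set $o_k(m)=o_k(m,0)$.

**Proposition 3.3.** *Let $k\ge3$, and suppose that $o_j(m,l)=0$ for all $m,l$ and $3\le j<k$. Then $o_k(m,l)$ is a polynomial in $(m,l)$ of total degree at most $k+1$.*

*Proof.* Let $t=(t_1,t_2)$. Let $\mathfrak g_r$, for $r\ge0$, be the sheaf of series $\sum_\nu t^\nu a_\nu$ with $a_\nu\in\mathcal A(-r)\cap\mathcal A(1-|\nu|)$. Then
$$[\mathfrak g_r,\mathfrak g_{r'}]\subset\mathfrak g_{r+r'+1},\qquad \mathfrak g_r/\mathfrak g_{r+1}=\mathcal B(-r)\otimes\mathbb C[t]_{\le r+1}.$$
The Campbell–Hausdorff product $*$ makes $\mathfrak g_0$ a sheaf of groups. Evaluation at $t=(m,l)$, followed by the exponential, is a homomorphism to $\Gamma$. Here $\exp(a)$ is defined by solving $\dot e=ae$ order by order.

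Choose logarithms of cocycles for the torsors with $(m,l)=(1,0)$ and $(0,1)$, and lift them to $a_{ij},a'_{ij}\in\mathcal A(0)$. Set $x_{ij}=t_1a_{ij}+t_2a'_{ij}$. Then
$$x_{ij}*x_{jp}*(-x_{ip})\in 2\pi\sqrt{-1}\,(\mathbb Zt_1+\mathbb Zt_2)+y_{ijp},\qquad y_{ijp}\in\mathfrak g_1 .$$

Suppose that $y\in\mathfrak g_r$. At each $(m,l)$, the cochain $\exp x$ is a lift of order $r$. Its obstruction is the value at $(m,l)$ of the class
$$[y]\in H^2(\mathcal B(-r))\otimes\mathbb C[t]_{\le r+1}.$$
If $[y]=0$, we refine the covering and modify $x$ by $\mathfrak g_r$ so that $y\in\mathfrak g_{r+1}$.

For $r=1$ the class is zero. For $r=2$ it is divisible by $t_1$, by Lemma 3.1. By the proof of that lemma, adding to $x$ a cochain in $\mathfrak g_1$ which represents $c(t)\in\mathcal O(X)\otimes\mathbb C[t]_{\le2}$ changes $[y]$ by $t_1c(t)$ times a fixed unit. So we can make $[y]$ vanish. For $3\le r<k$ it vanishes by hypothesis. For $r=k$ it is the required polynomial. ∎

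## 4. Twistor connections

This section introduces the connections which appear in the existence criterion. Let $m=n+2\ge2$, and set
$$G=\operatorname{Sym}^n(S\oplus S')=\bigoplus_{j=0}^nG_j,\qquad G_j=S^j\otimes S'^{\,n-j}.$$
A vector $v\in TX=\operatorname{Hom}(S',S)$ acts on $G$ as a derivation $\partial_v\colon G_j\to G_{j+1}$. This defines a one-form $\partial$ with $\partial\wedge\partial=0$. We give $\Omega^p\otimes\operatorname{Hom}(G_j,G_{j'})$ the *weight* $p+j-j'$.

Up to scalars there are unique non-zero equivariant maps
$$\eta^+\colon G\twoheadrightarrow G_n\hookrightarrow\Lambda^+\otimes S^m,\qquad \eta^-\colon S'^m\hookrightarrow\Lambda^-\otimes G_0 .$$
The Clebsch–Gordan rule gives $\eta^+\wedge\partial=0$ and $\partial\wedge\eta^-=0$.

**Definition 4.1.** A *twistor connection of degree $n$* is a connection $D=\partial+\nabla+\sum_{w\ge1}a_w$ on $G$, with $a_w$ of weight $w$. It is *normal* if its curvature $K=K^++K^-$ has the form
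$$K^+=\Phi\,\eta^+,\qquad K^-=\eta^-\,\Phi'$$
for bundle maps $\Phi\colon S^m\to G$ and $\Phi'\colon G\to S'^m$. It is *Yang–Mills* if $d_DK^+=0$.

We allow the gauge transformations whose part of weight $\le0$ is a scalar function.

**Lemma 4.2.** *Let $a$ be an $\operatorname{End}G$-valued one-form of weight $w\ge1$ with $[\partial,a]=0$. Then $a=[\partial,b]$ for some $b$ of weight $w$, up to a scalar one-form when $w=1$.*

*Proof.* As an $\mathfrak{sl}_4$-module, $\operatorname{End}G$ is the sum of the Cartan powers $V_0,\dots,V_n$ of the adjoint representation. By Kostant's theorem [Ko], the cohomology $H^1(\operatorname{Hom}(S',S);V_r)$ is concentrated in weight $1-r$. ∎

The curvature of a normal connection has weight at least $2$, so $[\partial,a_1]=0$. After a gauge transformation,
$$D=\partial+\nabla^\alpha+\textstyle\sum_{w\ge2}a_w,\qquad \operatorname{tr}K=(\operatorname{rk}G)\,d\alpha .$$
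We call $\alpha$ the potential of $D$.

For $w\geq2$ we have $\eta^+\wedge a_w=0$. Hence, for any $\mathcal O_X$-linear map $u$ from $S^m$ to a $\mathcal D_X$-module,
$$d_D(u\,\eta^+)=\nabla^\alpha u\wedge\eta^+ . \tag{4.1}$$
By Schur's lemma, the right-hand side is the expression in (2.1), up to an injective equivariant map.

## 5. Cohomology along the quadrics

We associate a twistor connection with every lift of sufficiently high order. The method is homotopy transfer, in the inductive form due to Kadeishvili [Ka].

Let $m\ge2$, and let $H^i_j$ be the $i$-th direct image on $X$ of $\mathcal O(m+j,j)$. The non-zero ones are
$$\begin{aligned}
H^0_j&=S^{m+j}\otimes S'^j &&(j\ge0),\\
H^1_j&=G_{m+j} &&(-m\le j\le-2),\\
H^2_j&=S^{-m-j-2}\otimes S'^{-j-2} &&(j\le-m-2).
\end{aligned}$$
In particular $H^1=G$. We normalize this identification so that multiplication by $v\in TX$ is $\partial_v$.

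**Proposition 5.1.** *Suppose that $\mathcal L$ has a lift of order $k$, with $m+2\le k\le\infty$, where $k=\infty$ means a $\Gamma$-torsor. Then there is a normal Yang–Mills twistor connection of degree $m-2$, with the same potential as $\mathcal L$, such that:*

(a) *if $k=m+2$ then $\Phi'\Phi\doteq o_k$, and if $k>m+2$ then $\Phi'\Phi=0$;*

(b) *if $k=m+3$ then $\Phi'(D_v(\Phi\sigma))\doteq o_k\cup(v\sigma)$ for sections $\sigma$ of $S^m$ and $v$ of $TX$;*

(c) *if $k=\infty$, there is a parallel subbundle $I\subset G$ with $\operatorname{im}\Phi\subset I\subset\ker\Phi'$.*

*Proof.* **Step 1: a twisted Čech complex.** Shrinking $X$, choose a finite Stein covering of $Y$ on which the lift is represented by sections $g_{ij}$ of $\Gamma$. Let $C$ be the space of ordered Čech cochains of $\mathcal N$ of bounded order, with the differential twisted by the $g_{ij}$.

This differential is $\mathcal D_X$-linear. Its square lowers the order by $k$, with leading term $\pm o_k\cup{}$, and is zero if $k=\infty$. The complex $\operatorname{gr}_jC$ is the Čech complex of $\mathcal O(m+j,j)$.

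Add the de Rham differential to get an operator $\mathbb D_C$ on $\Omega^\bullet\otimes C$, with the same square. Give $\Omega^p\otimes C_j$ and $\Omega^p\otimes H_j$ the order $j-p$, and complete $H=\bigoplus H^i_j$ in the negative direction. We say that a map has weight $\ge w$ if it lowers the order by $w$.

**Step 2: transfer to cohomology.** We construct an operator $\mathbb D$ of total degree one on $\Omega^\bullet\otimes H$, satisfying the Leibniz rule, and an $\Omega^\bullet$-linear map $\iota\colon\Omega^\bullet\otimes H\to\Omega^\bullet\otimes C$ of degree zero. Both will have weight $\ge0$, and
$$E=\mathbb D_C\iota-\iota\mathbb D$$
will have weight $\ge k$.

Start with $\mathbb D=\nabla$ and with a lift $\iota$ of a choice $\iota_0$ of representing cocycles. Filter maps lexicographically, first by weight and then by form degree. The leading part of $\mathbb D_C$ is the Čech differential $\check\delta$ of $\operatorname{gr}C$. The maps $E$ and $\mathbb D^2$ are $\Omega^\bullet$-linear, and
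$$\mathbb D_CE+E\mathbb D=\mathbb D_C^2\,\iota-\iota\,\mathbb D^2. \tag{5.1}$$

Suppose that the leading term $E_0$ of $E$ has weight less than $k$. By (5.1), $\check\delta E_0$ takes values in the image of $\iota_0$, and so is zero. Since $H$ is free over $\mathcal O(X)$ in each degree, we can write $E_0=\iota_0a+\check\delta b$. Replacing $\mathbb D$ by $\mathbb D+a$ and $\iota$ by $\iota-b$ removes $E_0$. Iterating gives the construction.

By (5.1), $\mathbb D^2$ now has weight $\ge k$, and its component $H^0\to H^2$ of weight $k$ is $\pm o_k\cup{}$.

**Step 3: the components of $\mathbb D$.** Write $\mathbb D=\delta+D+\gamma$, where
$$\delta\colon H^i\to H^{i+1},\qquad D\colon H^i\to\Omega^1\otimes H^i,\qquad \gamma\colon H^i\to\Omega^2\otimes H^{i-1}.$$
A component $H^2\to\Omega^3\otimes H^0$ would raise the order, so there is none. For the same reason, $\gamma$ consists only of two maps of weight zero,
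$$H^1_{-2}\to\Omega^2\otimes H^0_0,\qquad H^2_{-m-2}\to\Omega^2\otimes H^1_{-m}.$$

In weight zero, $\mathbb D_C$ is the Čech complex of the Koszul complex $(\Lambda^\bullet T^*X\otimes L(j+\bullet),\xi\wedge)$, which is exact on $Y$. The map $\iota$ identifies the spectral sequences for the filtration by form degree. The first differential is multiplication, so $D$ is a twistor connection on $G$.

The two maps above are the second differentials for $j=-2$ and $j=-m-2$. In both cases $L(j+1)$ has no cohomology. They are therefore canonical, hence equivariant. They are injective, since the Koszul complex is exact and no other differential can act on their sources. So they are non-zero multiples of $\eta^+$ and $\eta^-$.

The following components of $\mathbb D^2$ have weight at most $m+1<k$, and so vanish:
$$K+\delta\gamma+\gamma\delta\ \text{ on }G,\qquad [D,\gamma]\ \text{ on }G,\qquad [D,\delta]\ \text{ on }H^0_0 . \tag{5.2}$$
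The first says that $D$ is normal, with $\Phi\doteq\delta|_{H^0_0}$ and with $\Phi'$ a non-zero multiple of the component $G\to H^2_{-m-2}$ of $\delta$. The other two give $d_DK^+=0$.

Assertion (a) is the computation of $\delta^2\colon H^0_0\to H^2_{-m-2}$. For (b), note that $D_v(\Phi\sigma)\doteq\delta(D_v\sigma)$ and that $D_v\sigma\equiv v\sigma$ modulo $H^0_0$.

If $k=\infty$, then $\mathbb D^2=0$. The coherent subsheaf $I$ generated by $\delta(H^0)$ is stable under $D$ and killed by $\delta$. A coherent sheaf with a connection is locally free, so $I$ is a subbundle. This proves (c).

**Step 4: the potential.** The components of $u=\iota|_{H^0_0}$ are local lifts of the tautological map. Since $\delta\sigma$ has order at most $-2$, we have $d(u(\sigma))\equiv\iota(D\sigma)$ modulo $\Omega^1\otimes\mathcal N_{-1}$. The second relation in (5.2) then gives $d_D(u\eta^+)\equiv0$ modulo $\mathcal N_{-1}$. By (4.1) and the local computation of Lemma 2.2, the two potentials agree. ∎

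## 6. Statement of the result

By symmetry it is enough to treat positive helicities.

**Theorem 6.1.** *Let $m\ge2$ and let $\alpha$ be a one-form. Near any point of $X$, the following are equivalent.*

(a) *There is a formal wave equation of helicity $m/2$ and potential $\alpha$.*

(b) *There is a wave equation of helicity $m/2$ and potential $\alpha$.*

(c) *There are a normal Yang–Mills twistor connection of degree $m-2$ with potential $\alpha$, and a parallel subbundle $I\subset G$, such that the curvature of $I$ is self-dual and that of $G/I$ is anti-self-dual.*

*Proof.* Clearly (b) implies (a). The condition on $I$ means $\operatorname{im}\Phi\subset I\subset\ker\Phi'$, so (a) implies (c) by Proposition 5.1.

Assume (c). The system we construct combines the two descriptions of massless fields in [EPW], by field strengths and by potentials modulo gauge. For other complexes attached to Yang–Mills connections, see [GSS].

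We keep the letters $D,K$ for the dual bundle $G^*$. Let $\mathcal F^2\subset\Omega^2\otimes G^*$ consist of the forms $u\eta^+$ with $u\in(S^m)^*$. Set $\mathcal F^{p+2}=\Omega^p\wedge\mathcal F^2$ and $\mathcal F^1=0$. By (4.1), $\mathcal F^\bullet$ is stable under $d_D$. Since $\Lambda^-\wedge\Lambda^+=0$, we have $K^-\wedge\mathcal F^\bullet=0$.

By (c), $K^+$ induces a map $I^*=G^*/I^\perp\to\mathcal F^2$, and the curvature of $I^*$ is this map followed by restriction to $I$. Using $d_DK^+=0$, we get a complex
$$\mathcal C^p=(\Omega^p\otimes I^*)\oplus\mathcal F^{p+1},\qquad (a,\varphi)\mapsto(d_Da-\varphi|_I,\ K^+\wedge a-d_D\varphi).$$
Let $\mathcal C_\bullet$ be the complex of free $\mathcal D_X$-modules whose solution complex is $\mathcal C^\bullet$. We claim that $H_1(\mathcal C_\bullet)$ is the required wave equation.

Give all the generators order zero. The symbol complex of $\mathcal C_\bullet$ is the sum of a Koszul complex, exact on $P^*X$, and of
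$$0\to S^{m-2}(-2)\to(S'\otimes S^{m-1})(-1)\to S^m .$$
The latter is the part of degree $m$ of the Koszul complex of $\xi\colon S'\to S$ over $\operatorname{Sym}S$. Locally $\xi=\operatorname{diag}(1,q)$, so it is a resolution of the line bundle $\mathcal O(m,0)$ on $Y$.

The symbol complex thus has homology in one degree only. Hence the microlocalization of $\mathcal C_\bullet$ is strict, and its homology $\mathcal M$ has a lattice with $\mathcal M_0/\mathcal M_{-1}=\mathcal O(m,0)$. By flatness, $\mathcal M$ is the microlocalization of $H_1(\mathcal C_\bullet)$.

It remains to find the potential. Regard the components of $(a,\varphi)$ as the generators of $\operatorname{coker}(\mathcal C_2\to\mathcal C_1)$. Choose coordinates and work where $\xi_1\ne0$. Set
$$\psi=D_1^{-1}a_1,\qquad a'=a-D\psi,\qquad \varphi'=\varphi-K^+\psi ,$$
where $a_1$ and $D_1$ are the components along the first coordinate.

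The pair $(a',\varphi')$ is gauge invariant, so its components lie in $\mathcal M$. It satisfies the same equations as $(a,\varphi)$, and $\varphi'$ has the same symbol as $\varphi$. Since $a'_1=0$, the equation $d_Da'=\varphi'|_I$ shows that $a'$ has order $-1$. Then so does $d_D\varphi'=K^+\wedge a'$. We conclude by (4.1) and Lemma 2.2. ∎

For $m=2$ the bundle $G$ has rank one, and we obtain:

**Corollary 6.2.** *A wave equation of helicity $\pm1$ and potential $\alpha$ exists if and only if $F^+=0$ or $F^-=0$.*

## 7. Twistor connections and Einstein metrics

We now make the degrees one and two explicit.

### Degree one

Here $G=S'\oplus S$. Write $\Phi=\Phi_2+\Phi_3$, with $\Phi_2\colon S^3\to S$ and $\Phi_3\colon S^3\to S'$. Similarly write $\Phi'=\Phi'_2+\Phi'_3$, with $\Phi_2'$ defined on $S'$ and $\Phi_3'$ on $S$.

In $\operatorname{Hom}(S^3,S)=S^4\oplus S^2$, the components of $\Phi_2$ are non-zero constant multiples of $W^+$ and $F^+$. Indeed, $a_2$ has no component of type $S^4$, and the component in $S^2$ is the trace of $K^+$. The same holds for $\Phi'_2$, with $W^-$ and $F^-$.

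The next lemma is close to the criteria for conformally Einstein metrics in [KNT] and [BM].

**Lemma 7.1.** (a) *If $g$ is Ricci-flat, there is a neutral wave equation of helicity $\frac32$.*

(b) *Assume that $W$ is invertible and that the neutral torsor with $m=3$ has a lift of order $6$. Then $g$ is conformally Einstein, and $o_6(3)=\lambda\,W^+\otimes W^-$ for a function $\lambda$. If $\lambda=0$, then $g$ is conformally Ricci-flat.*

*Proof.* (a) The connection $\partial+\nabla$ has curvature $W^+$ on $S$ and $W^-$ on $S'$. It is normal, and it is Yang–Mills by the Bianchi identities. Apply Theorem 6.1 with $I=S$.

(b) Take the connection of Proposition 5.1. The map $\Phi_2$ is surjective, $\Phi'_2$ is injective, and $\Phi'\Phi=0$. Hence $\operatorname{im}\Phi=\ker\Phi'$ is a complement to $S'$, which we identify with $S$.

In this splitting, $D$ consists of connections on $S$ and $S'$ and of one-forms $\partial\colon S'\to S$ and $P\colon S\to S'$. The curvature is block diagonal, equal to $W^+$ on $S$ and $W^-$ on $S'$. The vanishing of its block $S'\to S$ says that the induced conformal connection on $TX=\operatorname{Hom}(S',S)$ is torsion-free.

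The Yang–Mills equation gives $P\wedge W^+=0$ and $W^-\wedge P=0$. In indices, $W^{+\,AB}{}_{CD}P_{AA'BB'}=0$, and similarly for $W^-$. Since $W$ is invertible, $P$ is skew in $AB$ and in $A'B'$. Thus $P=\lambda\,\partial^*$, where $\partial^*$ is the adjoint of $\partial$ for $\varepsilon$.

The curvatures of $S$ and $S'$ are then $W^+-\lambda\,\partial\wedge\partial^*$ and $W^--\lambda\,\partial^*\wedge\partial$. Both are trace-free, so the connection on $TX$ is the Levi-Civita connection of a metric conformal to $g$. The first is self-dual, so this metric is Einstein. It is Ricci-flat if $\lambda=0$.

Finally, $\Phi'(D_v\Phi\sigma)=\lambda\,\Phi'_2\,\partial_v^*\,\Phi_2\sigma$. After rescaling $\lambda$ by a constant, Proposition 5.1(b) gives the formula for $o_6(3)$. ∎

### Degree two

Set $\langle\nabla W^+,\nabla W^-\rangle=\nabla^aW^+\otimes\nabla_aW^-\in S^4\otimes S'^4$.

**Lemma 7.2.** *Let $g$ be Einstein.*

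(a) *If $\nabla W^+=0$, there is a neutral wave equation of helicity $2$.*

(b) *If the neutral torsor with $m=4$ has a lift of order $6$, then $o_6(4)\doteq\langle\nabla W^+,\nabla W^-\rangle$.*

*Proof.* On $G^*=\Lambda^-\oplus TX\oplus\Lambda^+$, consider the following variant of Killing transport:
$$D^0_v(\kappa,\zeta,\nu)=\big(\nabla_v\kappa-(v\wedge\zeta)^-,\ \ \nabla_v\zeta-\nu v-(R\kappa)v,\ \ \nabla_v\nu-R(v\wedge\zeta)^+\big).$$
It is dual to a twistor connection with potential zero. By the two Bianchi identities, its curvature on $\beta\in\Lambda^2$ sends $(\kappa,\zeta,\nu)$ to
$$\Big([W^-\beta,\kappa]+[W^-\kappa,\beta^-],\ \ -\langle\kappa,(\nabla W^-)\beta\rangle,\ \ (\nabla_\zeta W^+-\nu\cdot W^+)\beta\Big). \tag{7.1}$$
Here $\nu\cdot W^+$ denotes the Lie algebra action.

The first two entries are symmetric and trace-free in $(\beta^-,\kappa)$. The third is given by an element of $S^4$. So $D^0$ is normal. The transposes of $\Phi$ and $\Phi'$ compose only through the middle entry, so
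$$\Phi'\Phi\doteq\langle\nabla W^+,\nabla W^-\rangle .$$

(a) The form $d_DK^+=-d_DK^-$ kills $G_0\oplus G_1$ and takes values in $G_0$, because $\eta^+\wedge\partial=0$ and $\partial\wedge\eta^-=0$. If $\nabla W^+=0$, then $K^+$ takes values in $G_2$. As $D^0$ has no term $G_2\to G_0$, neither has $d_DK^+$. So $D^0$ is Yang–Mills.

The subbundle $\{\nu\cdot W^+=0\}$ of $G^*$ is parallel, since the image of $R$ annihilates the parallel tensor $W^+$. By (7.1), it is killed by $K^+$ and contains the image of $K^-$. Apply Theorem 6.1 to its annihilator.

(b) By Proposition 5.1(a), it suffices to show that any normal connection $D$ of degree two with potential zero is gauge equivalent to $D^0$.

Let $a$ be the part of weight $2$ of $D-D^0$. Then $[\partial,a]$ belongs to the space of normal curvatures of weight $2$, which is
$$(S^6\oplus S^4\oplus S^2)\oplus(S'^6\oplus S'^4\oplus S'^2).$$
This space is multiplicity free, and we check that none of its summands consists of coboundaries.

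- The type $S^6$ does not occur among one-forms of weight $2$.
- The summand $S^2$ has non-zero trace, whereas coboundaries are trace-free.
- The type $S^4$ occurs exactly once among one-forms of weight $2$, as the term $W^+(v\wedge\zeta)$ of $D^0$. By the first Bianchi identity, its coboundary acts on the middle summand by $-W^+(\beta)$. A normal curvature of weight $2$ acts there by zero.

The primed summands are treated in the same way. So $[\partial,a]=0$, and by Lemma 4.2 we may assume $a=0$.

Now $D-D^0=a_3$ has weight $3$, and $[\partial,a_3]=\phi\eta^++\eta^-\phi'$, with $\phi\colon S^4\to G_1$ and $\phi'\colon G_1\to S'^4$. Apply $[\partial,\cdot\,]$ again. The two resulting terms act on $G_2$ and on $G_0$ respectively, so both vanish.

The map $\phi\mapsto\partial\phi\wedge\eta^+$ is the polarization $S^4\otimes S\to S^3\otimes S^2$ tensored with $S'$, which is injective. Hence $\phi=0$, and likewise $\phi'=0$. Since $\operatorname{End}G$ has no part of weight $3$, Lemma 4.2 gives $a_3=0$. ∎

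### The derivative of the Weyl tensor

Let $g$ be Einstein. We work at generic points. Write $\Theta=\nabla W^+\in S^5\otimes S'$, and let $U\subset S^4$ be the image of $v\mapsto\nabla_vW^+$. Thus $U$ is spanned by the first partial derivatives of the two quintics which make up $\Theta$. Set $r^+=\dim U$, and define $r^-$ similarly.

**Lemma 7.3.** *If $r^+\le2$, then $Z\in U$, and $\Theta$ has one of the forms*
$$(1)\quad f\otimes e,\qquad\qquad(2)\quad x^5\otimes e_1+x^4y\otimes e_2,$$
*where $x,y$ and $e_1,e_2$ are frames of $S$ and $S'$. If $r^+=1$, then $\Theta=x^5\otimes e$.*

*Proof.* Suppose that the two quintics are independent. Differentiation maps the four-dimensional tensor product of $S$ with their span onto $U$. Its kernel has dimension at least two, so it contains a decomposable tensor. Hence the span contains a power $x^5$.

A second element of the span has a directional derivative in $\langle x^4\rangle$. Modulo $x^5$, it is therefore $x^4y$ or $y^5$. This gives (1), (2), or
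$$(3)\quad x^5\otimes e_1+y^5\otimes e_2 .$$
If $r^+=1$, we are in case (1) and the partial derivatives of $f$ are dependent, so $f$ is a fifth power.

Since $S$ has self-dual curvature, (1.1) gives
$$\nabla^A{}_{B'}\Theta_{ABCDE\,A'}\doteq\varepsilon_{B'A'}Z_{BCDE}. \tag{7.2}$$
So for any non-zero linear form $\pi$ on $S'$, the quartic $Z$ is a sum of partial derivatives of the quintics $\pi(\nabla_v\Theta)$. In case (1), choose $\pi(e)=0$. These quintics then lie in $\langle f\rangle$. In case (2), choose $\pi(e_2)=0$. They then lie in $\langle x^5,x^4y\rangle$. In both cases $Z\in U$.

It remains to exclude (3). Choosing $\pi(e_1)=0$ shows that $Z$ has no term $x^3y$. Now choose $\pi(e_2)=0$. The coefficient of $x^3y$ in (7.2) says that the line $\langle x\rangle$ is parallel along the planes $x\otimes S'$.

These planes therefore form an integrable distribution, along which the curvature preserves $\langle x\rangle$. This means that $x$ divides $W^+$. So $x$ divides $\nabla_vW^+$ for all $v\in x\otimes S'$. But in case (3), one of these derivatives is $y^4$. ∎

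**Lemma 7.4.** *Assume that $W$ is invertible and that $\langle\nabla W^+,\nabla W^-\rangle=\mu\,W^+\otimes W^-$ for a function $\mu$. Then $\mu=0$ and $s\ne0$. Moreover, $g$ is Kähler, or $W^+$ and $W^-$ are both of type II.*

*Proof.* Let $E^\pm\subset T^*X$ be the spans of the components of $\nabla W^\pm$. They have dimensions $r^\pm$. The pairing between them has rank at most one, so $r^++r^-\le5$. We may assume $r^+\le r^-$, so that $r^+\le2$ and $Z\in U$. If $\mu\ne0$, then also $W^+\in U$.

Note that if $Z$ is nilpotent, then $s\ne0$. Otherwise the three eigenvalues of $W^+$ would have equal squares and zero sum, and so would vanish. This settles the case $r^+=0$. Assume now $r^+>0$.

*$W^+$ is not of type D.* Otherwise $U\subset\langle x^3y,x^2y^2,xy^3\rangle$. By Lemma 7.3, $\Theta=(ax^3y^2+bx^2y^3)\otimes e$. Some element of $U$ has a term $x^2y^2$, so the eigenvalues of $W^+$ are not constant. Hence $Z$ is a non-zero multiple of $x^2y^2$, and $Z\in U$ forces $ab=0$.

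Say $b=0$. Then $U=\langle x^3y,x^2y^2\rangle$, so the line $\langle x\rangle$ is parallel. The curvature $W^++s/12$ is therefore not surjective. Thus $-s/12$ is an eigenvalue of $W^+$, and the eigenvalues are constant, a contradiction.

*$\mu=0$.* Now $W^+$ is of type I or II. Hence $W^+$ and $Z$ span $\langle x^4+y^4,x^2y^2\rangle$ or $\langle x^4,x^2y^2\rangle$. A quintic with both partial derivatives in one of these planes lies in $\langle x^5,y^5\rangle$, so neither plane can be $U$. Therefore $W^+\notin U$ and $\mu=0$. In particular $E^+\perp E^-$.

*$r^+\neq1$.* Otherwise $U$ is spanned by a fourth power $x^4$, and $Z$ is a non-zero multiple of it. So $W^+=ax^4+bx^2y^2$ is of type II. The coefficients of $xy^3$ and $x^3y$ in $\nabla W^+$ show that $\langle x\rangle$ and $\langle y\rangle$ are parallel. The symmetric operator $W^++s/12$ then has its image in a non-null line, and so is diagonalizable. This is impossible in type II.

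Thus $r^+=r^-=2$. In case (1) we would have $E^-=(E^+)^\perp=S\otimes e$. The total symmetry of $\nabla W^-$ would then give $\nabla W^-\in S\otimes e^5$, and $r^-=1$. So $\Theta$ has the form (2), and $Z\in\langle x^4,x^3y\rangle$ is nilpotent and non-zero. Hence $s\ne0$ and $W^+$ is of type II. The same argument applies to $W^-$. ∎

## 8. Application: non-existence of higher helicities

Suppose that there is a neutral wave equation of helicity $\pm m_0/2$, with $m_0\ge3$. By Lemma 3.2 and Corollary 6.2, all the obstructions $o_k(m)$ vanish at the seven integers $0,\pm1,\pm2,\pm m_0$. Apply Proposition 3.3 with $\alpha=0$, successively for $k=3,4,5,6$. We get, for all $m$,
$$o_3(m)=o_4(m)=o_5(m)=0,\qquad o_6(m)=m(m^2-1)(m^2-4)(m^2-m_0^2)\,T, \tag{8.1}$$
where the tensor $T$ does not depend on $m$.

**Proof of Theorem A.** The existence statements follow from Lemma 3.2, Theorem 6.1, Corollary 6.2 and Lemmas 7.1(a) and 7.2(a).

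Conversely, let $m_0=2|h|\ge3$. By (8.1) and Lemma 7.1(b), $g$ is conformally Einstein. If $m_0=3$, then $\lambda=0$, so $g$ is conformally Ricci-flat.

Let $m_0\ge4$. Replace $g$ by a conformal Einstein metric, choosing a Ricci-flat one if there is any. Comparing $m=3$ and $m=4$ in (8.1), Lemmas 7.1 and 7.2 give
$$\langle\nabla W^+,\nabla W^-\rangle\doteq(m_0^2-16)\,\lambda\;W^+\otimes W^- .$$
By Lemma 7.4, $s\ne0$ and $(m_0^2-16)\lambda=0$. By our choice of $g$, the conformal class contains no Ricci-flat metric, so $\lambda\ne0$. Hence $m_0=4$. The last assertion of Lemma 7.4 completes the proof. ∎

**Proof of Theorem B.** By Lemma 3.2, Corollary 6.2 and Theorem A, it suffices to show that a wave equation of helicity $m_0/2$, with $|m_0|\ge3$, is neutral. Let $\alpha$ be its potential.

For $k\le5$, the obstruction $o_k(m,l)$ vanishes when $|m|\le1$, and at $(m_0,1)$. It also vanishes when $l=0$, by Lemma 7.1(a) and (8.1). We now use Proposition 3.3 three times.

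The polynomial $o_3$ is $lm(m^2-1)$ times a fixed tensor, so it is zero. Next,
$$o_4=lm(m^2-1)(b_1l+b_2m+b_3).$$
Proposition 5.1(a) gives $o_4(\pm2,l)\doteq l^2F^+\otimes F^-$, so $b_2=b_3=0$. Evaluating at $(m_0,1)$ gives $o_4=0$ and $F^+\otimes F^-=0$. Exchanging $S$ and $S'$ if necessary, assume $F^-=0$.

By Corollary 6.2, $o_5$ also vanishes for $m=\pm2$. It is thus $lm(m^2-1)(m^2-4)$ times a fixed tensor, and so is zero.

Proposition 5.1 now gives a normal Yang–Mills connection of degree one, with potential $\alpha$ and $\Phi'\Phi=0$. We have $\Phi'_2\doteq W^-$ and $d_\nabla W^-=0$. Hence the block $S'\to S'$ of $d_DK^-=0$ reads $\eta^-\Phi'_3\wedge\partial=0$, which gives $\Phi'_3=0$. Then $\Phi'_2\Phi_3=0$, so $\Phi_3=0$.

The block $S\to S$ of $d_DK^+=0$ now reads
$$\nabla^{AA'}F^+_{(AB}\varepsilon_{C)D}=0 .$$
Together with $dF^+=0$, this gives $\nabla F^+=0$. The image of the curvature $W^+$ is all of $\Lambda^+$ and commutes with $F^+$. Hence $F^+=0$. ∎

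**Proof of Theorem C.** Let $g$ be a plane wave. Its local isometries act transitively on each hypersurface $u=\text{const}$. So every point is fixed by a family of homotheties conjugate to $(u,v,y)\mapsto(u,t^2v,ty)$.

These homotheties preserve $\mathcal N$ and the neutral torsors. For $t$ near $1$ they therefore fix the value of $o_k(m)$ at that point. By the equation of $Q$ in $\mathbb P^3$ and Serre duality, this value lies in
$$H^2(Q;\mathcal O(-k))\subset\operatorname{Sym}^{k-2}T^*X\otimes\det T^*X\otimes\langle q\rangle .$$
The homotheties have weights $0,1,1,2$ on $T^*X$ and weight $-2$ on $q$. All their weights on this space are thus positive. By induction every $o_k(m)$ vanishes, and Lemma 3.2 and Theorem 6.1 give wave equations of all helicities.

Conversely, let $g$ be Ricci-flat and Lorentzian, and let $m_0=2|h|\ge4$. By Lemma 7.1(a), $o_6(3)=0$, so $T=0$ in (8.1). Lemma 7.2(b) gives
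$$\langle\nabla W^+,\nabla W^-\rangle=0 .$$
This is the equation met by McLenaghan in his study of Huygens' principle in vacuum [Mc]. We include the short deduction that $g$ is a plane wave. We may assume $W\ne0$ and work at generic real points.

There $E^-=\overline{E^+}$, so $E^+$ is isotropic for a Hermitian form of signature $(1,3)$. Hence $r^+\le1$. By Lemma 7.3 and isotropy, $\Theta$ is a multiple, possibly zero, of $x^5\otimes\bar x$, and $Z\in U\subset\langle x^4\rangle$. As $s=0$, it follows that $W^+$ is nilpotent.

If $W^+$ is of type III, then $Z\neq0$, and we can write $W^+=x^3y$ with $\varepsilon(x,y)=1$. The condition $\nabla W^+\in\langle x^4\rangle$ gives $\nabla x=0$. The curvature $W^+$ then has rank at most one, a contradiction.

So $W^+=x^4$, and $\nabla W^+\in\langle x^4\rangle$ shows that the line $\langle x\rangle$ is parallel. It is flat, since $W^+$ kills $x$. After rescaling $x$, the vector $\ell=x\otimes\bar x$ is null and parallel. For $v,w\perp\ell$ we have $R(v\wedge w)=0$ and $\nabla_vR=0$. These properties extend to all points by analyticity, and they characterize plane waves locally (see [GL]). ∎

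**Remark 8.1.** When $|h|=2$ and $W^\pm$ are both of type II, the proof of Theorem A shows that $g$ is conformal to an Einstein metric with $s\ne0$ and $\langle\nabla W^+,\nabla W^-\rangle=0$. We have not decided whether this case occurs.

## References

[AD] C. Aragone, S. Deser, *Consistency problems of hypergravity*, Phys. Lett. B 86 (1979).

[BH] V. Baranovsky, G. Huey, *Obstructions to deformation quantization of bundles*, arXiv:2607.12910.

[BM] R. Baston, L. Mason, *Conformal gravity, the Einstein equations and spaces of complex null geodesics*, Class. Quantum Grav. 4 (1987).

[Be] A. Besse, *Einstein manifolds*, Springer, 1987.

[Bu] H. Buchdahl, *On the compatibility of relativistic wave equations for particles of higher spin in the presence of a gravitational field*, Nuovo Cimento 10 (1958).

[CRS] I. Cortese, R. Rahman, M. Sivakumar, *Consistent non-minimal couplings of massive higher-spin particles*, arXiv:1307.7710.

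[DP] A. D'Agnolo, P. Polesello, *Deformation quantization of complex involutive submanifolds*, in Noncommutative geometry and physics, World Scientific, 2005.

[DS] A. D'Agnolo, P. Schapira, *On twisted microdifferential modules I. Non-existence of twisted wave equations*, Publ. RIMS 40 (2004).

[EPW] M. Eastwood, R. Penrose, R. Wells, *Cohomology and massless fields*, Comm. Math. Phys. 78 (1981).

[FP] M. Fierz, W. Pauli, *On relativistic wave equations for particles of arbitrary spin in an electromagnetic field*, Proc. Roy. Soc. A 173 (1939).

[F] J. Frauendiener, *On the Velo–Zwanziger phenomenon*, arXiv:math-ph/0207033.

[GL] W. Globke, T. Leistner, *Locally homogeneous pp-waves*, J. Geom. Phys. 108 (2016).

[GSS] A. R. Gover, P. Somberg, V. Souček, *Yang–Mills detour complexes and conformal geometry*, arXiv:math/0606401.

[Ka] T. Kadeishvili, *On the homology theory of fibre spaces*, Russian Math. Surveys 35 (1980).

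[K] M. Kashiwara, *Quantization of contact manifolds*, Publ. RIMS 32 (1996).

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[KNT] C. Kozameh, E. Newman, K. P. Tod, *Conformal Einstein spaces*, Gen. Rel. Grav. 17 (1985).

[L] C. LeBrun, *Thickenings and conformal gravity*, Comm. Math. Phys. 139 (1991).

[Mc] R. McLenaghan, *An explicit determination of the empty space-times on which the wave equation satisfies Huygens' principle*, Proc. Cambridge Philos. Soc. 65 (1969).

[Me] R. Metsaev, *Massless fields in plane wave geometry*, arXiv:hep-th/9701141.

[P1] R. Penrose, *Twistors as spin 3/2 charges*, in Gravitation and modern cosmology, Plenum, 1991.

[P2] R. Penrose, *Palatial twistor theory and the twistor googly problem*, Phil. Trans. Roy. Soc. A 373 (2015).

[PR] R. Penrose, W. Rindler, *Spinors and space-time*, vols. 1 and 2, Cambridge University Press, 1984 and 1986.

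[R] R. Rahman, *The involutive system of higher-spin equations*, arXiv:2004.13041.
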